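\documentclass[leqno,final]{siamltex}
\usepackage{amsmath,amssymb}
\newtheorem{remark}{Remark}[section]
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\normb}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\pd}[1]{\langle #1\rangle}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\Si}{\Sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\renewcommand{\i}{{\rm\mathbf i}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Op}{Op}

\title{Linear Finite Element Methods without Pollution for the Helmholtz Equation on Unstructured Triangulations}
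\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper shows that the pollution effect can be removed from the linear finite element method for the two-dimensional Helmholtz equation by tuning one real parameter on each triangle. The mesh is any shape-regular triangulation with $kh\le c_0$, where $c_0$ does not depend on the wave number $k$. The finite element space and the stiffness matrix are unchanged. The mass matrix of each triangle is multiplied by a factor close to one that is independent of the data. For star-shaped polygonal scatterers and the first order absorbing boundary condition, the resulting method is proved to satisfy the same stability estimate as the differential problem and an error estimate with no pollution term. On convex domains, the usual bound $C_1kh+C_2k^3h^2$ is replaced by $Ckh$. The main step is to prove that any small, symmetric, short-range perturbation of the planar Helmholtz operator can be cancelled exactly by a scalar coefficient, up to a short-range change of unknown.
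\end{abstract}

\begin{keywords}
Helmholtz equation, large wave number, pollution effect, unstructured meshes, Galerkin least-squares methods, error estimates
\end{keywords}

\begin{AMS}
65N12, 65N15, 65N30, 35J05
\end{AMS}

\section{Introduction}\label{sec-1}
Time-harmonic waves are expensive to compute in domains that are many wavelengths across. A piecewise polynomial method needs a few unknowns per wavelength just to represent the wave. Low order methods need more, because small errors in the speed of the discrete wave accumulate as it travels. This is the {\em pollution effect}.

We study it for the model problem of Feng and Wu \cite{fw09} in two dimensions:
\begin{alignat}{2}
-\Delta u-k^2u&=f &&\qquad\mbox{in }\Om:=\Om_1\setminus\overline D,\label{e1.1}\\
u&=0 &&\qquad\mbox{on }\Ga_D:=\pa D,\label{e1.2}\\
\frac{\pa u}{\pa n}+\i ku&=g &&\qquad\mbox{on }\Ga_R:=\pa\Om_1.\label{e1.3}
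\end{alignat}
Here $k\ge1$ is the wave number, $\Om_1$ and $D$ are strictly star-shaped polygons, and $D$ may be empty. The natural norms of the solution and the data are
\[
\norm{v}_{1,k}^2:=\norm{\na v}_{L^2(\Om)}^2+k^2\norm{v}_{L^2(\Om)}^2,\qquad
M(f,g):=\norm{f}_{L^2(\Om)}+\norm{g}_{L^2(\Ga_R)}.
\]

For linear elements on a mesh of size $h$, Ihlenburg and Babu\v{s}ka \cite{ib95} proved in one dimension an error bound of the form
\begin{equation}\label{e1.4}
C_1kh+C_2k^3h^2 .
\end{equation}
The first term is the interpolation error. The second is the pollution term, which grows with $k$ when $kh$ is fixed. Feng and Wu \cite{fw09} constructed interior penalty discontinuous Galerkin methods that are stable without a mesh constraint in two and three dimensions. They observed \eqref{e1.4} numerically, and found that tuning a penalty parameter greatly reduces the pollution error but does not eliminate it. The bound \eqref{e1.4} was later proved for linear finite element and continuous interior penalty methods when $k^3h^2$ is small \cite{wu14}; see \cite{gs25} for general geometries and degrees. Without such a condition, the linear finite element matrix is known to be invertible for almost every mesh \cite{gms26b}.

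Two approaches to removing the pollution term have been studied. The first enlarges the discretization as $k$ grows. The $hp$ method is free of pollution if the polynomial degree grows like $\log k$ \cite{ms11,gms26a}, and so is the multiscale method of \cite{pet17} if its patches have about $\log k$ layers of elements. The second approach keeps a low order method and tunes its coefficients. It includes Galerkin least-squares methods \cite{hh92,tp95}, generalized finite element methods \cite{bips95}, tuned interior penalties \cite{fw09,bwz16,zw23}, and shifted wave numbers \cite{cg24}. In one dimension tuning removes the pollution \cite{bs97,bwz16}. In two dimensions it reduces the phase error on uniform meshes, but Babu\v{s}ka and Sauter \cite{bs97} proved that pollution persists for generalized finite element methods that use one nine-point stencil at all interior nodes of a square grid. On unstructured meshes, locally optimized parameters work well in experiments \cite{lly24}. We know of no proof that tuning can remove the pollution on such meshes.

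The goal of this paper is to give such a proof. We use the standard linear finite element method and replace $k^2$ by $k^2(1+\tau_K)$ on each triangle $K$. For {\em every} shape-regular triangulation with $kh\le c_0$, we construct real numbers $\tau_K$, independent of $f$ and $g$, such that $|\tau_K|\le C(kh)^\sigma$ and
\begin{align}
\norm{u_h}_{1,k}&\le C\,M(f,g),\label{e1.5}\\
\norm{u-u_h}_{1,k}&\le C\inf_{v_h\in V^h}\norm{u-v_h}_{1,k}+C(kh)^\sigma M(f,g).\label{e1.6}
\end{align}
Here $\sigma\in(\frac12,1]$ is the elliptic regularity index of $\Om$, with $\sigma=1$ if $\Om$ is convex. The constants $c_0$ and $C$ are independent of $k$ and $h$. Thus a fixed number of points per wavelength suffices for all $k$, with the sparsity of the linear finite element matrix and with no structure in the mesh. There is no conflict with \cite{bs97}, because $\tau_K$ varies from triangle to triangle even when the mesh is uniform.

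The idea is as follows. We regard the discretization error as a symmetric, short-range perturbation of the Helmholtz operator, of size $(kh)^2$ in the convex case. It scatters a plane wave with wave vector $\xi$ into waves with wave vectors $\xi'$. In the plane, a nonzero difference $\xi'-\xi$ determines the pair $(\xi,\xi')$ up to reciprocity, so one Fourier mode of a scalar coefficient can cancel this scattering. The same counting is familiar from inverse scattering at fixed energy \cite{nov92}. What remains is the case $\xi'=\xi$, a phase error that depends on the direction. We cancel it with the {\em quadratic} effect of oscillations in $\tau_K$, of amplitude $O(kh)$ and of frequency somewhat above $2k$. This use of oscillations is in the spirit of Nash \cite{nash54}. One round of cancellation leaves a problem of the same form with a much smaller error. We repeat it, giving up a little analyticity each time as in Kolmogorov--Arnold--Moser theory \cite{pos01}. The boundary is handled by a weighted version of the Rellich estimate of \cite{cf06,het07}, on which the analysis in \cite{fw09} is also based.

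The paper is organized as follows. Section~\ref{sec-2} proves the weighted stability estimate for \eqref{e1.1}--\eqref{e1.3}. Section~\ref{sec-3} formulates the method and writes it as an operator equation. Section~\ref{sec-4} proves the cancellation theorem and does not refer to a mesh. In Section~\ref{sec-5} we choose the parameters and prove \eqref{e1.5}. In Section~\ref{sec-6} we prove \eqref{e1.6} and construct discrete plane waves with no phase drift in any direction.

\section{Notation and Preliminaries}\label{sec-2}
We write $\norm{\cdot}$ for the $L^2$-norm of a function and for the norm of an operator on $L^2$, and $\norm{\cdot}_\Si$ for the $L^2$-norm on a curve $\Si$. The notation $A\lesssim B$ means $A\le CB$, where $C$ depends only on $\Om$, on $\sigma$, and on the minimal angle of the mesh.

We assume that $\overline D\subset\Om_1$ and that, for some $c_\Om>0$,
\begin{equation}\label{estar}
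x\cdot n\ge c_\Om\quad\mbox{on }\Ga_R,\qquad x\cdot n\le-c_\Om\quad\mbox{on }\Ga_D,
\end{equation}
where $n$ is the unit outward normal to $\Om$. If $\Om$ is convex we put $\sigma=1$. Otherwise we fix $\sigma\in(\frac12,\pi/\omega_{\max})$, where $\omega_{\max}$ is the largest interior angle of $\Om$.

All proofs use $1/k$ as the unit of length. Put $\cO:=k\Om$, $\Si_R:=k\Ga_R$, $\Si_D:=k\Ga_D$ and $\Si:=\pa\cO$. Replacing $u,f,g$ by $u(x/k)$, $k^{-2}f(x/k)$, $k^{-1}g(x/k)$ gives
\begin{equation}\label{escaled}
-\Delta u-u=f\ \mbox{ in }\cO,\qquad u=0\ \mbox{ on }\Si_D,\qquad \pa_nu+\i u=g\ \mbox{ on }\Si_R .
\end{equation}
This problem is well known to have a unique solution. Under the scaling, $\norm{u}_{1,k}$ becomes $\norm{u}_{H^1(\cO)}$ and $M(f,g)$ becomes $k\norm f+k^{1/2}\norm g_{\Si_R}$.

On the space $H^1_D$ of functions in $H^1(\cO)$ that vanish on $\Si_D$, define the symmetric {\em bilinear} form
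\[
b(u,v):=\int_\cO(\na u\cdot\na v+uv)+\i\int_{\Si_R}uv .
\]
Let $T(f,g)\in H_D^1$ solve $b(T(f,g),v)=\int_\cO fv+\int_{\Si_R}gv$ for all $v\in H^1_D$, and put $Tf:=T(f,0)$. Then \eqref{escaled} is equivalent to $u=T(2u+f,g)$.

Let $\vp:\bR^2\to\bR$ have Lipschitz constant at most $\frac12$, and set $\norm v_{1,\vp}^2:=\norm{e^\vp\na v}^2+\norm{e^\vp v}^2$. The trace inequality and the Cauchy--Schwarz inequality give
\begin{equation}\label{eb}
\norm{e^\vp v}_\Si\lesssim\norm v_{1,\vp},\quad
|b(u,v)|\lesssim\norm u_{1,\vp}\norm v_{1,-\vp},\quad
\re b(v,e^{2\vp}\bar v)\ge\tfrac12\norm v_{1,\vp}^2 .
\end{equation}
Hence
\begin{equation}\label{eT}
\norm{T(f,g)}_{1,\vp}\lesssim\norm{e^\vp f}+\norm{e^\vp g}_{\Si_R}.
\end{equation}
The same bound holds for $T_0:=(1-\Delta)^{-1}$ on $\bR^2$. By regularity theory in polygons \cite{dauge88,gris85}, for concentric discs $B_1,B_2$ of radii $1$ and $2$,
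\begin{equation}\label{ereg}
\norm{Tf}_{H^{1+\sigma}(\cO\cap B_1)}\lesssim\norm f_{L^2(\cO\cap B_2)}+\norm{Tf}_{H^1(\cO\cap B_2)} .
\end{equation}
The constants are uniform in $k\ge1$ because, at a fixed small scale, $\cO$ is a plane, a half-plane, or one of finitely many sectors.

We shall need a stability estimate that controls the solution within a wavelength of the boundary. Define
\[
d(x):=\mbox{dist}(x,\bR^2\setminus\cO),\qquad w:=e^{-d/8}+k^{-1/2}.
\]
Then $w\le2$ everywhere, $w\ge1$ on $\Si$, and $\log w$ has Lipschitz constant at most $\frac18$.

\begin{lemma}\label{lem-layer}
Let $u\in H^{3/2+\epsilon}(\cO)$ for some $\epsilon>0$, and let $-\Delta u-u=f\in L^2(\cO)$. Then
\[
\norm{e^{-d/8}u}\lesssim Y:=\norm{f/w}+\norm u_\Si+\norm{\pa_nu}_\Si .
\]
\end{lemma}

\begin{proof}
{\em Step 1: Near a vertex.} Let $(r,\theta)$ be polar coordinates at a vertex of $\cO$. We claim that
\begin{equation}\label{evertex}
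\norm u_{L^2(\cO\cap\{r<R\})}\lesssim R^C\,Y\qquad\forall R\ge1 .
\end{equation}
Let $\psi$ be supported in $\cO\cap\{r<R\}$ with $\norm\psi=1$. Let $\Phi$ be the outgoing fundamental solution of $-\Delta-1$. Choose a point $x_*$ with $r\le1$ and $\mbox{dist}(x_*,\cO)\gtrsim1$, and put
\[
Z:=\Phi*\psi-(c_1+c_2\pa_1+c_3\pa_2)\Phi(\cdot-x_*).
\]
Then $(-\Delta-1)Z=\psi$ in $\cO$. Up to a common nonvanishing factor, the far-field patterns of the subtracted terms span $1,\cos\theta,\sin\theta$. So we can choose $|c_j|\lesssim R$ such that the far-field pattern $Z_\infty$ of $Z$ vanishes in the directions of the two sides at the vertex. The asymptotics of the Hankel functions give, for $r\ge2R$,
\[
|Z|+|\na Z|\lesssim r^{-1/2}|Z_\infty(\theta)|+R^Cr^{-3/2},\qquad |Z_\infty|+|Z_\infty'|\lesssim R^C .
\]
If $x\in\cO$ and $r\le ck$ with $c$ small, the boundary point nearest to $x$ is on one of these two sides, so $|Z_\infty(\theta)|\lesssim R^Cd(x)/r$. Therefore, in $\overline\cO\cap\{r\ge2R\}$,
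\[
|Z|+|\na Z|\lesssim R^C\min\bigl\{r^{-1/2},\ (1+d)r^{-3/2}+k^{-1/2}\bigr\}.
\]
Also $\norm Z_{H^2(\cO\cap\{r<4R\})}\lesssim R^C$. The diameter of $\cO$, the length of $\Si$ and $\int_\cO e^{-d/4}$ are all $O(k)$. It follows that $\norm{wZ}+\norm Z_\Si+\norm{\na Z}_\Si\lesssim R^C$. Green's formula
\[
\int_\cO u\psi=\int_\cO fZ+\int_\Si(Z\,\pa_nu-u\,\pa_nZ)
\]
now proves \eqref{evertex}.

{\em Step 2: Near a side.} Choose Cartesian coordinates in which the side is $\{0<s<l,\ t=0\}$ and $\cO$ lies locally in $t>0$. If $l>2$, take $\chi\in C_0^\infty(0,l)$ with $\chi=1$ on $[1,l-1]$ and with uniformly bounded first and second derivatives. Let $U:=\chi(s)u$ in $\cO\cap\{t>0\}$ and $U:=0$ elsewhere. By Green's formula, $H:=(-\Delta-1)U$ consists of $\chi f$, of single and double layers on $\Si\cap\{t\ge0\}$, and of commutator terms supported where $\chi'\ne0$ and $t\ge0$. The trace inequality and \eqref{evertex} give
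\[
\norm{e^{-ct}H}_{H^{-2}(\bR^2)}\lesssim Y\qquad\mbox{for }c\in\{\tfrac18,\tfrac1{16}\}.
\]
The operator $e^{-ct}(-\Delta-1)e^{ct}$ has symbol $\xi_1^2+(\xi_2-\i c)^2-1$, which vanishes only when $\xi_2=0$ and $\xi_1^2=1+c^2$. Hence, for each $\xi_1$, one of the two values of $c$ makes its modulus $\gtrsim1+|\xi|^2$ for all $\xi_2$. For both values, $e^{-t/8}\le e^{-ct}$ on the support of $U$. Taking the Fourier transform in $s$, and then using Plancherel's theorem in $t$ for each $\xi_1$, we get $\norm{e^{-t/8}U}\lesssim Y$.

Finally, consider a boundary point nearest to $x\in\cO$. Either it lies in the part of a side where $\chi=1$, and then $d(x)=t$, or it is within distance $2$ of a vertex, and then $r\le d(x)+2$. Step 2 covers the first case and \eqref{evertex} covers the second.
\end{proof}

\begin{theorem}\label{thm-pde}
The solution of \eqref{escaled} satisfies
\[
\norm{wu}+\norm{w\na u}\lesssim\norm{f/w}+\norm g_{\Si_R}.
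\]
\end{theorem}

\begin{proof}
By density we may take $g$ smooth on each side, so that $u\in H^{3/2+\epsilon}(\cO)$. Let $X$ denote the left-hand side and put $X_1:=\norm g_{\Si_R}^2+\norm{f/w}X$. Testing with $\bar u$ and taking imaginary parts gives $\norm u_{\Si_R}^2\lesssim X_1$, and so $\norm{\pa_nu}_{\Si_R}^2\lesssim X_1$. With the bounded field $\alpha:=x/k$, the Rellich identity (cf. \cite{cf06,het07}) reads
\[
\frac2k\norm u^2+\int_\Si\Bigl(\alpha\cdot n\,(|\na u|^2-|u|^2)-2\re(\pa_nu\;\alpha\cdot\na\bar u)\Bigr)=2\re\int_\cO f\,\alpha\cdot\na\bar u .
\]
On $\Si_D$ the integrand equals $-\alpha\cdot n\,|\pa_nu|^2$. By \eqref{estar} and Young's inequality, $k^{-1}\norm u^2+\norm{\na u}_\Si^2\lesssim X_1$. Lemma~\ref{lem-layer} then gives $\norm{wu}^2\lesssim X_1+\norm{f/w}^2$. Since $u=T(2u+f,g)$, estimate \eqref{eT} with $e^\vp=w$ yields $X^2\lesssim X_1+\norm{f/w}^2$. Another use of Young's inequality finishes the proof.
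\end{proof}

\section{Formulation of the finite element method}\label{sec-3}
Let $\cT_h$ be a conforming triangulation of $\Om$ satisfying the minimal angle condition, and let $h$ be the largest diameter of its triangles. Quasi-uniformity is not required. Let $V^h$ be the space of continuous piecewise linear functions that vanish on $\Ga_D$. Given real numbers $\tau_K$, $K\in\cT_h$, the method is: Find $u_h\in V^h$ such that, for all $v_h\in V^h$,
\begin{equation}\label{efem}
(\na u_h,\na v_h)-k^2\sum_{K\in\cT_h}(1+\tau_K)(u_h,v_h)_K+\i k\pd{u_h,v_h}_{\Ga_R}=(f,v_h)+\pd{g,v_h}_{\Ga_R}.
\end{equation}

\begin{remark}\label{rem-gls}
(a) For $\tau_K\equiv0$, \eqref{efem} is the standard finite element method.

(b) On each triangle, $(\Delta+k^2)v_h=k^2v_h$. So the matrix of \eqref{efem} is that of the Galerkin least-squares method \cite{hh92,tp95} with penalty parameter $-\tau_K/k^2$ on $K$. That method also replaces $f$ by $(1+\tau_K)f$. By Theorem~\ref{thm-sta}, this does not affect \eqref{e1.5} or \eqref{e1.6}.
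\end{remark}

From now on we assume that $kh$ is sufficiently small, and we put
\[
\ep:=(kh)^\sigma .
\]
The scaled mesh of $\cO$ has size $kh$; we keep the notation $V^h$ for the scaled space. Let $T_h(f,g)\in V^h$ be the Galerkin approximation of $T(f,g)$ with respect to $b$, and put $T_hf:=T_h(f,0)$. The next lemma uses the superapproximation argument of Nitsche and Schatz \cite{ns74}.

\begin{lemma}\label{lem-Th}
If $\vp$ has Lipschitz constant at most $\frac12$, then
\begin{equation}\label{eTh}
\norm{(T-T_h)f}_{1,\vp}\lesssim\ep\norm{e^\vp f},\qquad
\norm{e^\vp(T-T_h)f}\lesssim\ep^2\norm{e^\vp f}.
\end{equation}
\end{lemma}

\begin{proof}
Mollifying $\vp$ at unit scale changes $e^\vp$ by a bounded factor, so we may assume $|\na^2\vp|\lesssim1$. Let $z:=Tf$ and let $I_h$ be the nodal interpolant. By \eqref{ereg} and \eqref{eT}, $\norm{z-I_hz}_{1,\vp}\lesssim\ep\norm{e^\vp f}$. Put $y_h:=I_hz-T_hf$ and $v:=e^{2\vp}\bar y_h$. Since $y_h$ is linear on each triangle, $\norm{v-I_hv}_{1,-\vp}\lesssim kh\norm{y_h}_{1,\vp}$. By \eqref{eb} and Galerkin orthogonality,
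\begin{align*}
\tfrac12\norm{y_h}_{1,\vp}^2&\le\re\bigl(b(y_h,v-I_hv)+b(I_hz-z,I_hv)\bigr)\\
&\lesssim kh\norm{y_h}_{1,\vp}^2+\ep\norm{e^\vp f}\norm{y_h}_{1,\vp}.
\end{align*}
This proves the first estimate. The second follows from it, applied with $\vp$ and $-\vp$, and from $\int_\cO\psi\,(T-T_h)f=b\bigl((T-T_h)f,(T-T_h)\psi\bigr)$.
\end{proof}

We now write both problems in terms of bounded operators on $L^2(\cO)$. Let $W$ be real and constant on each triangle, with $|W|\le\frac12$, and set
\begin{equation}\label{etau}
\tau_K:=-\frac{2W}{1+W}\Big|_K,\qquad L_\cO:=1-2T,\qquad L_h:=1+W-2T_h .
\end{equation}
Then $2+\tau_K=2/(1+W)$. Hence \eqref{escaled} and the scaled form of \eqref{efem} are equivalent, respectively, to
\begin{align}
L_\cO u&=T(f,g),\label{eop1}\\
L_h\phi&=T_h(f,g),\qquad u_h=(1+W)\phi=2T_h\phi+T_h(f,g).\label{eop2}
\end{align}
We have $L_h-L_\cO=W+2(T-T_h)$. The task is to choose $W$ so that it offsets the effect of $2(T-T_h)$ on waves.

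\section{Cancellation of short-range perturbations}\label{sec-4}
In this section all operators act on $L^2(\bR^2)$ and all constants are absolute.

\subsection{Short-range operators}
For $0<a\le\frac34$, let $\cA_a$ be the Banach algebra of operators $E$ with
\[
\norm E_a:=\sup\bigl\{\norm{e^\vp Ee^{-\vp}}:\ \vp\mbox{ real and linear},\ |\na\vp|\le a\bigr\}<\infty .
\]
The transpose $E^\top$ is taken with respect to $\int uv$, and $\bar Ev:=\overline{E\bar v}$. Both operations preserve $\norm\cdot_a$. We call $E$ {\em symmetric} if $E^\top=E$, and write $\Sym E:=\frac12(E+E^\top)$.

Let $1_n$, $n\in\mathbf Z^2$, be the indicator functions of the unit squares of the integer grid. Taking $\na\vp$ parallel to $n-n'$ gives
\begin{equation}\label{eblock}
\norm{1_nE1_{n'}}\lesssim e^{-a|n-n'|}\norm E_a .
\end{equation}
Conversely, if $\norm{1_nE1_{n'}}\le c(n-n')$, then $\norm{e^\vp Ee^{-\vp}}\lesssim\sum_nc(n)e^{a'|n|}$ for every $\vp$ with Lipschitz constant $a'\le1$. These two facts give the following lemma.

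\begin{lemma}\label{lem-trunc}
{\rm (i)} If $\vp$ has Lipschitz constant at most $\frac18$, then $\norm{e^\vp Ee^{-\vp}}\lesssim\norm E_{1/4}$.

{\rm (ii)} Let $\frac14\le a\le\frac12$, $N\ge20$, and $E^\flat:=\sum_{|n-n'|\le N}1_nE1_{n'}$. Then
\[
\norm{E^\flat}_{a+5/N}\lesssim N^2\norm E_a,\qquad
\norm{E-E^\flat}_{a-N^{-1/2}}\lesssim N^2e^{-\sqrt N}\norm E_a .
\]
The map $E\mapsto E^\flat$ commutes with transposition and conjugation.
\end{lemma}

Let $\sD:=-\i\na$ and $\bT_a:=\{\xi\in\bC^2:|\im\xi|\le a\}$. A Fourier multiplier that is bounded and holomorphic on $\bT_a$ satisfies $\norm{q(\sD)}_a\le\sup_{\bT_a}|q|$. More generally, $q(x,\sD)$ denotes the operator that maps $e^{\i\xi\cdot x}$ to $q(x,\xi)e^{\i\xi\cdot x}$. The Calder\'on--Vaillancourt theorem \cite{cv71} bounds its norm on $L^2$ by the suprema of a fixed number of derivatives of $q$. For linear $\vp$ we have $e^\vp q(x,\sD)e^{-\vp}=q(x,\sD+\i\na\vp)$. So the same suprema, taken over $\bR^2\times\bT_a$, bound $\norm{q(x,\sD)}_a$.

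The {\em spectrum} of a bounded function is the support of its Fourier transform. Let $\cV$ be the Banach space of bounded functions with spectrum in $\{|\eta|\le3\}$, with the norm $\norm\cdot_\infty$. Its elements act by multiplication, and $\norm V_a=\norm V_\infty$. We shall use Bernstein's inequality: $\norm{\na V}_\infty\lesssim r\norm V_\infty$ if the spectrum of $V$ lies in $\{|\eta|\le r\}$.

Define
\[
\ell(\xi):=\xi_1^2+\xi_2^2-1,\qquad\lambda:=\frac{\ell}{\ell+2},\qquad\gamma:=\frac{1-e^{-\ell}}{\lambda},
\]
and
\[
L:=1-2T_0=\lambda(\sD),\qquad G:=e^{-\ell(\sD)},\qquad\{L,S\}:=LS+S^\top L .
\]
The functions $\lambda$, $e^{-\ell}$ and $\gamma$ are holomorphic on $\bT_{3/4}$, and they and their derivatives are bounded there. The operator $\{L,S\}$ is the first order change of $L$ under $L\mapsto(1+S)^\top L(1+S)$. Since $L\gamma(\sD)=1-G$, every symmetric $E$ satisfies
\begin{equation}\label{esmooth}
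E=GEG+\bigl\{L,\tfrac12\gamma(\sD)E(1+G)\bigr\}.
\end{equation}

\subsection{A division lemma}
The next lemma says that, up to a term $\{L,S\}$, a symmetric perturbation is a scalar coefficient plus a slowly varying part. It relies on the dimension being two.

\begin{lemma}\label{lem-div}
Let $N\ge20$, $0<\delta\le1$ and $\frac14\le a\le\frac34-\frac1N$. Every symmetric $E\in\cA_{a+1/N}$ can be written as
\begin{equation}\label{ediv}
E=V+\{L,S\}+\Sym e_0(x,\sD)+R,
\end{equation}
with $V\in\cV$ and $S,R\in\cA_a$. The symbol $e_0(x,\xi)$ is even and holomorphic in $\xi\in\bT_a$, and its spectrum in $x$ lies in $\{|\eta|\le2\delta\}$. The maps from $E$ to $V$, $S$, $e_0(x,\sD)$ and $R$ are linear and commute with conjugation. If $\norm E_{a+1/N}\le1$, then
\[
\norm V_\infty+\norm S_a\lesssim(N/\delta)^C,\qquad
\sup_{\bR^2\times\bT_a}|e_0|\lesssim N^2,\qquad\norm R_a\lesssim\delta N^3 .
\]
Moreover, $e_0=0$ and $R=0$ if $E$ is a finite sum of terms $\Sym(Uq(\sD))$ in which the bounded functions $U$ have no spectrum in $\{|\eta|\le2\delta\}$.
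\end{lemma}

\begin{proof}
Let $\norm E_{a+1/N}\le1$ and $a_j:=a+j/(5N)$. By \eqref{esmooth} it suffices to decompose $GEG$.

{\em Step 1: The slowly varying part.} Write the kernel of $GEG$ at $(x',x'')$ as $\cK(x,z)$, where $x=\frac12(x'+x'')$ and $z=x'-x''$. It is even in $z$ because $E$ is symmetric. It is obtained by pairing $E$ with Gaussians centered at $x'$ and $x''$. As in \eqref{eblock}, $\cK$ and each of its derivatives are therefore $O(e^{-a_5|z|})$.

Take a real radial $\psi\in C_0^\infty(\{|\eta|<2\})$ that equals $1$ on the unit disc. Put
\[
\cK_0:=\psi(\sD_x/\delta)\cK,\qquad e_0(x,\xi):=\int\cK_0(x,z)e^{-\i z\cdot\xi}\,dz .
\]
Then $e_0$ has the stated properties, and $e_0(x,\sD)$ has kernel $\cK_0(x+\frac z2,z)$. By Bernstein's inequality this differs from $\cK_0(x,z)$ by $O(\delta|z|e^{-a_5|z|})$. By Schur's test, the symmetric operator with kernel $\cK_0$ is $\Sym e_0(x,\sD)+R$ with $\norm R_a\lesssim\delta N^3$.

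The operator with kernel $\cK_0$ is an average of translates of $GEG$. For $E=\Sym(Uq(\sD))$, the averaging replaces $U$ by $\psi(\sD/\delta)U$. This proves the last assertion of the lemma.

{\em Step 2: Localization of the remaining part.} Consider families of functions $H_y(\eta,\zeta)$, $y\in\bR^2$, that are smooth in $\eta\in\bR^2$ and holomorphic in $\zeta$. Call such a family {\em controlled on} $\bT_{a_j}$ if, for each $n$, its derivatives in $(\eta,\zeta)$ of order at most $n$ are bounded there by
\[
C_n(N/\delta)^{C_n}(1+|\eta|+|\zeta|)^{-n},
\]
uniformly in $y$. Let $\Op[H]$ be the operator with kernel
\[
(2\pi)^{-4}\int\Bigl(\iint e^{\i(x-y)\cdot\eta+\i z\cdot\zeta}H_y(\eta,\zeta)\,d\eta\,d\zeta\Bigr)dy .
\]
Suppose $H$ is controlled on $\bT_{a_1}$. Integrating by parts in $\eta$ and shifting the contour in $\zeta$, we bound the inner integral by $C(N/\delta)^C(1+|x-y|)^{-4}e^{-a_1|z|}$. Hence
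\begin{equation}\label{eOp}
\norm{\Op[H]}_a\lesssim(N/\delta)^C .
\end{equation}
Put $\ell_\pm:=\ell(\zeta\pm\eta/2)$. Multiplying $H$ by $\ell_+$ composes $\Op[H]$ with $-\Delta-1$ on the left, and multiplying by $\ell_-$ does so on the right.

Choose $\chi\in C_0^\infty(\bR^2)$ with $\int\chi=1$. Then $\cK-\cK_0$ is the kernel of $\Op[H]$, where
\[
H_y(\eta,\zeta):=\bigl(1-\psi(\eta/\delta)\bigr)\iint\chi(x)\cK(x+y,z)e^{-\i x\cdot\eta-\i z\cdot\zeta}\,dx\,dz .
\]
This family is controlled on $\bT_{a_4}$, is even in $\zeta$, and vanishes for $|\eta|\le\delta$. We drop the index $y$.

{\em Step 3: Division.} Let $\nu:=\eta/|\eta|$ and write $\zeta=s\nu+t\nu^\perp$. Then $|\im\zeta|^2=|\im s|^2+|\im t|^2$. With $\mu:=|\eta|^2/4-1$,
\begin{equation}\label{est}
\ell_+-\ell_-=2|\eta|s,\qquad\ell_++\ell_-=2(s^2+t^2+\mu).
\end{equation}
Put $H_0(\eta,t):=H(\eta,t\nu^\perp)$ and
\[
H_1:=\bigl(H-e^{-2s^2}H_0\bigr)/s .
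\]
The numerator is controlled on $\bT_{a_4}$, since derivatives of $\nu$ cost only powers of $1/\delta$. It vanishes at $s=0$. So for $|s|\le1$ the quotient is the mean of its $s$-derivative on the segment from $0$ to $s$, which stays in the tube. Thus $H_1$ is controlled on $\bT_{a_4}$.

The function $H_0$ is even in $t$. Hence $H_0(\eta,t)=\tilde H_0(\eta,t^2)$, where $\tilde H_0$ is holomorphic on $P_4$ and
\[
P_j:=\{t^2:|\im t|\le a_j\}.
\]
The sets $P_j$ are convex parabolic regions, and $P_3$ is at distance at least $(5N)^{-2}$ from $\pa P_4$. By Cauchy's estimates, derivatives of $\tilde H_0$ on $P_3$ cost only powers of $N$.

Take a radial cutoff $\chi_1(\eta)$ that equals $1$ where $\mu\le a_2^2$ and $0$ where $\mu\ge a_3^2$, with derivatives of order $n$ bounded by $C_nN^n$. On its support, $-\mu\in P_3$ and $|\eta|\le3$. Define
\[
v(\eta):=\chi_1(\eta)\tilde H_0(\eta,-\mu),\qquad
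H_2:=e^{-2s^2}\,\frac{\tilde H_0(\eta,t^2)-v(\eta)e^{-2(t^2+\mu)}}{t^2+\mu}.
\]
The fraction is the sum of
\[
\chi_1\,\frac{\tilde H_0(\eta,t^2)-\tilde H_0(\eta,-\mu)e^{-2(t^2+\mu)}}{t^2+\mu}
\qquad\mbox{and}\qquad(1-\chi_1)\frac{\tilde H_0(\eta,t^2)}{t^2+\mu}.
\]
When $|t^2+\mu|\le1$, the first quotient is the mean of a derivative on the segment from $-\mu$ to $t^2$ in $P_3$. In the second term $\mu\ge a_2^2$, so on $\bT_{a_1}$ we have $\re(t^2+\mu)\ge a_2^2-a_1^2\gtrsim1/N$. Thus $H_2$ is controlled on $\bT_{a_1}$. By \eqref{est},
\[
H=v\,e^{-\ell_+-\ell_-}+(t^2+\mu)H_2+sH_1=v\,e^{-\ell_+-\ell_-}+\ell_+H_++\ell_-H_-,
\]
where $H_\pm:=\frac12H_2\pm(H_1-sH_2)/(2|\eta|)$ are controlled on $\bT_{a_1}$.

{\em Step 4: Conclusion.} Let $\check v_y$ be the inverse Fourier transform of $v_y$, and put $V(x):=\int\check v_y(x-y)\,dy$. Then $V\in\cV$, $\norm V_\infty\lesssim(N/\delta)^C$, and $\Op[ve^{-\ell_+-\ell_-}]=GVG$. Since $-\Delta-1=L(1-\Delta)$,
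\[
\Op[H]=GVG+LS_++S_-L,\qquad S_\pm:=\Op[(\ell_\pm+2)H_\pm].
\]
Both $\Op[H]$ and $GVG$ are symmetric, so the last two terms add up to $\{L,\frac12(S_++S_-^\top)\}$. Applying \eqref{esmooth} to $V$ and using \eqref{eOp}, we obtain \eqref{ediv} and the bounds.

All steps are linear in $E$, and Step 1 commutes with conjugation. Replacing $V(E)$ by $\frac12\bigl(V(E)+\overline{V(\bar E)}\bigr)$, and likewise $S(E)$, makes these two maps commute with conjugation as well.
\end{proof}

\subsection{Oscillating coefficients}
We now cancel the term $e_0$ in \eqref{ediv} by a quadratic effect. Below, $F^\flat$ is the truncation in Lemma~\ref{lem-trunc}.

\begin{lemma}\label{lem-osc}
There are absolute constants $p\ge1$ and $N_0$ with the following property. Let $N\ge N_0$ be an integer, $\frac14\le a\le\frac12$ and $0<\rho\le1$. On the set of symmetric $F\in\cA_a$ with $\norm F_a<\rho^2$ there are holomorphic maps $V(F)\in\cV$ and $S(F)\in\cA_a$, commuting with conjugation, such that
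\begin{gather}
\norm V_\infty+\norm S_a\le N^p\rho,\label{eosc1}\\
\norm{(1+S)^\top(L+V)(1+S)-L+F^\flat}_a\le\rho^2/N+N^p\rho^3 .\label{eosc2}
\end{gather}
\end{lemma}

\begin{proof}
Let $\Lambda:=N^{n_0}$, where the absolute integer $n_0\ge2$ is large enough for \eqref{em} and \eqref{ebeta} below. The bounds leading to these two estimates do not depend on the following choices:
\begin{equation}\label{epar}
A:=\Lambda^2\rho,\qquad J:=2\Lambda^6,\qquad\delta:=\Lambda^{-12}.
\end{equation}
Define $\kappa>0$ by $\sinh\kappa=a+3/N$, and put
\[
\xi(\theta):=(\cos\theta,\sin\theta),\qquad\omega(\vartheta):=2\cosh\kappa\;\xi(\vartheta).
\]
The complex zeros of $\ell$ are the points $\xi(\theta)$ with $\theta\in\bC$, and $|\im\xi(\theta)|=\sinh|\im\theta|$.

{\em Step 1: Frequencies near $\omega(\vartheta)$ have no first order effect.} As before let $\mu=|\eta|^2/4-1$. Consider the annulus where $a+2/N\le\sqrt\mu\le a+4/N$. It contains all points within distance $c/N$ of the circle $|\eta|=2\cosh\kappa$. For $\eta$ in this annulus and $\xi\in\bT_{a+1/N}$, write $\ell=\ell(\xi)$, $\ell'=\ell(\xi+\eta)$, $t=\xi\cdot\eta^\perp/|\eta|$, and define
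\[
m(\eta,\xi):=-\frac12\gamma(\xi+\eta)(1+e^{-\ell})-(\ell'+2)\Bigl(\frac12-\frac{\ell'-\ell}{4|\eta|^2}\Bigr)\frac{e^{-\ell-\ell'}}{t^2+\mu}.
\]
Here $\re(t^2+\mu)\gtrsim1/N$. So $m$ is holomorphic in $\xi$, and each of its derivatives is bounded by a constant times a power of $N$. Also $m(-\eta,-\xi)=m(\eta,\xi)$, and $m$ is real for real $\xi$.

By \eqref{est} with $\zeta=\xi+\eta/2$, we have $t^2+\mu=\frac12(\ell+\ell')-(\ell'-\ell)^2/(4|\eta|^2)$. The substitution $\xi\mapsto-\xi-\eta$ exchanges $\ell$ and $\ell'$. Consequently
\begin{equation}\label{ebezout}
\lambda(\xi+\eta)m(\eta,\xi)+\lambda(\xi)m(\eta,-\xi-\eta)=-(1-e^{-\ell-\ell'})-e^{-\ell-\ell'}=-1 .
\end{equation}
The transpose of $e^{\i\eta\cdot x}q(\sD)$ is $e^{\i\eta\cdot x}q(-\sD-\eta)$. So \eqref{ebezout} says that
\[
\{L,e^{\i\eta\cdot x}m(\eta,\sD)\}=-e^{\i\eta\cdot x}.
\]

Let $\chi_2$ be a real radial cutoff supported in the annulus, equal to $1$ within distance $c/(2N)$ of the circle, with derivatives of order $n$ bounded by $C_nN^n$. Put
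\[
m_y(\xi):=(2\pi)^{-2}\int e^{\i y\cdot\eta}\chi_2(\eta)m(\eta,\xi)\,d\eta,\qquad
\mathcal S[U]:=\int U(\cdot-y)\,m_y(\sD)\,dy .
\]
Integration by parts in $\eta$ gives, for large $n_0$,
\begin{equation}\label{em}
\sup\bigl(|m|+|\na_\eta m|\bigr)+\int(1+|y|)\sup_{\bT_{a+1/N}}|m_y|\,dy\le\Lambda .
\end{equation}
Thus $\norm{\mathcal S[U]}_{a+1/N}\le\Lambda\norm U_\infty$. Moreover $\mathcal S[e^{\i\eta\cdot x}]=\chi_2(\eta)e^{\i\eta\cdot x}m(\eta,\sD)$. It follows that
\begin{equation}\label{eS}
\{L,\mathcal S[U]\}=-\chi_2(\sD)U
\end{equation}
for exponentials $U$, and then for all bounded $U$ by weak-$*$ density.

{\em Step 2: Choice of the amplitudes.} Apply Lemma~\ref{lem-div} to $F^\flat$, with $a+4/N$ in place of $a$:
\begin{equation}\label{eF}
F^\flat=V_F+\{L,S_F\}+\Sym e_0(x,\sD)+R,\qquad\norm R_a\lesssim\delta N^5\rho^2 .
\end{equation}
Expand $e_0(x,\xi(\theta))=\sum_n\hat e_n(x)e^{\i n\theta}$. Only even $n$ occur. Since $|e_0|\lesssim N^4\rho^2$ on $\bT_{a+4/N}$,
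\[
|\hat e_n|\lesssim N^4\rho^2e^{-|n|(\kappa+1/(2N))}.
\]
By \eqref{ebezout} and the Fourier series of the Poisson kernel, for real $\theta$,
\begin{equation}\label{epoisson}
-m(\omega(\vartheta),\xi(\theta))=1+\frac1{2\cosh\kappa\,(\cosh\kappa+\cos(\theta-\vartheta))}=\sum_nb_ne^{\i n(\theta-\vartheta)},
\end{equation}
where $b_0=1+1/\sinh2\kappa$ and $b_n=(-1)^ne^{-|n|\kappa}/\sinh2\kappa$ for $n\ne0$. These coefficients decay more slowly than the $\hat e_n$. So we can define
\[
\beta(x,\vartheta):=\sum_n\frac{\hat e_n(x)}{b_n}e^{\i n\vartheta},
\]
and for large $n_0$
\begin{equation}\label{ebeta}
|\beta|+|\pa_\vartheta\beta|\le\Lambda\rho^2 .
\end{equation}
The function $\beta$ has period $\pi$ in $\vartheta$, and its spectrum in $x$ lies in $\{|\eta|\le2\delta\}$.

For $1\le j\le J$ let $\vartheta_j:=2\pi j/J$ and $\omega_j:=\omega(\vartheta_j)$. Define
\[
A_j(x):=\frac1{\sqrt J}\Bigl(A+\frac{\beta(x,\vartheta_j)}{2A}\Bigr),\qquad
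V_1:=\sum_{j=1}^JA_je^{\i\omega_j\cdot x},\qquad S_1:=\mathcal S[V_1].
\]
Then $V_1\in\cV$ and $\sum_j\norm{A_j}_\infty\le2\sqrt JA$. Also $A_i=A_j$ when $\omega_i=-\omega_j$. Since $\chi_2=1$ near the spectrum of $V_1$, \eqref{eS} gives
\begin{equation}\label{efirst}
V_1+\{L,S_1\}=0 .
\end{equation}

{\em Step 3: The quadratic term.} In this step, $O(\cdot)$ refers to the norm $\norm\cdot_a$. Bernstein's inequality gives $|A_j(x-y)-A_j(x)|\lesssim\delta|y|\norm{A_j}_\infty$. Hence, by \eqref{em},
\begin{equation}\label{equad}
V_1S_1=\sum_{i,j}A_iA_je^{\i(\omega_i+\omega_j)\cdot x}m(\omega_j,\sD)+O(\delta\Lambda JA^2).
\end{equation}
If $\omega_i+\omega_j\ne0$, then $|\omega_i+\omega_j|\ge1/J>6\delta$. So the coefficient of such a term has no spectrum in $\{|\eta|\le2\delta\}$. By the last assertion of Lemma~\ref{lem-div}, the symmetric part of the sum of these terms equals $V_{\rm off}+\{L,S_{\rm off}\}$.

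The remaining terms add up to $\sum_jA_j^2\,m(\omega_j,\sD)$. We expand the square and replace the Riemann sum by an integral. By \eqref{em} and \eqref{ebeta},
\begin{equation}\label{ediag}
\sum_jA_j^2\,m(\omega_j,\sD)=\frac1{2\pi}\int_0^{2\pi}\bigl(A^2+\beta(x,\vartheta)\bigr)m(\omega(\vartheta),\sD)\,d\vartheta
+O\Bigl(\frac{\Lambda^3\rho^4}{A^2}+\frac{\Lambda A^2}{J}\Bigr).
\end{equation}
By \eqref{epar}, the remainders in \eqref{eF}, \eqref{equad} and \eqref{ediag} are all $O(\rho^2/\Lambda)$.

Now consider the symbol
\[
e_1(x,\xi):=e_0(x,\xi)+A^2b_0+\frac1{2\pi}\int_0^{2\pi}\bigl(A^2+\beta(x,\vartheta)\bigr)m(\omega(\vartheta),\xi)\,d\vartheta .
\]
It is holomorphic on $\bT_{a+1/N}$ and bounded there by $N^C\rho^2$. By \eqref{epoisson} and the definition of $\beta$, it vanishes at $\xi(\theta)$ for real $\theta$. By analytic continuation in $\theta$, it vanishes at all zeros of $\ell$ in this tube.

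Suppose $\xi\in\bT_{a+1/(2N)}$ and $|\ell(\xi)|\le c/N$ with $c$ small. Then $|\xi|\lesssim1$, and $\xi/\sqrt{1+\ell(\xi)}$ is a zero of $\ell$ at distance $O(|\ell(\xi)|)$ from $\xi$. Cauchy's estimate gives $|e_1(x,\xi)|\le N^C\rho^2|\ell(\xi)|$. Therefore $q:=e_1/\lambda=e_1(1+2/\ell)$ is bounded by $N^C\rho^2$ on $\bT_{a+1/(2N)}$, and it extends holomorphically across the zeros of $\ell$. Its derivatives on $\bT_a$ are bounded by the inequalities of Bernstein and Cauchy. Hence $\norm{q(x,\sD)}_a\le N^C\rho^2$. Since $e_1(x,\sD)=q(x,\sD)L$,
\[
\Sym e_1(x,\sD)=\{L,\tfrac12q(x,\sD)^\top\}.
\]
Put
\[
V_2:=A^2b_0-V_F-V_{\rm off},\qquad S_2:=-S_F-S_{\rm off}-\tfrac12q(x,\sD)^\top .
\]
Combining \eqref{eF}, \eqref{equad} and \eqref{ediag}, we obtain
\begin{equation}\label{esecond}
\Sym(V_1S_1)+V_2+\{L,S_2\}+F^\flat=O(\rho^2/\Lambda).
\end{equation}

{\em Step 4: Conclusion.} Set $V:=V_1+V_2$ and $S:=S_1+\frac12S_1^2+S_2$. The numbers $\Lambda$, $J$ and $1/\delta$ are bounded by fixed powers of $N$. So $V_1,S_1$ have norms at most $N^C\rho$, and $V_2,S_2$ have norms at most $N^C\rho^2$. This gives \eqref{eosc1}.

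Expand $(1+S)^\top(L+V)(1+S)-L$. The terms of first order vanish by \eqref{efirst}. The same identity gives
\[
\tfrac12\{L,S_1^2\}+S_1^\top LS_1=\Sym\bigl(\{L,S_1\}S_1\bigr)=-\Sym(V_1S_1).
\]
Adding $S_1^\top V_1+V_1S_1$, we see that the terms of second order equal $\Sym(V_1S_1)+V_2+\{L,S_2\}$. All other terms have norm at most $N^C\rho^3$. Thus \eqref{esecond} proves \eqref{eosc2}.

Finally, $V$ and $S$ are continuous polynomials in $F$. Replacing $F$ by $\bar F$ conjugates $\beta$ and the $A_j$. Since $\beta$ has period $\pi$, and $m$ is even and real for real arguments, it also conjugates $V_1$, $S_1$, $V_2$ and $S_2$.
\end{proof}

\subsection{Iteration}
In the application the perturbation depends on the coefficient used to cancel it, and the same is true of the error left after each round. We therefore work with maps. Call $(\cE,a,N,\rho)$ {\em admissible} if $\frac14\le a\le\frac12$, $N\ge N_0$ is an integer, $0<\rho\le N^{-p-1}$, and $\cE$ is a holomorphic map from the ball $\{V\in\cV:\norm V_\infty<8N^p\rho\}$ to the symmetric operators in $\cA_a$, which commutes with conjugation and satisfies
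\[
\norm{\cE(V)}_a\le\rho^2/16 .
\]
We enlarge the absolute constant $N_0$ as needed.

\begin{lemma}\label{lem-step}
Let $(\cE,a,N,\rho)$ be admissible. Put $a':=a-N^{-1/2}$, $N':=2N$, $\rho':=N^{-2p-1}\rho$, and suppose $a'\ge\frac14$. Then there are an admissible $(\cE',a',N',\rho')$ and holomorphic maps $U=U(V')\in\cV$, $Q=Q(V')\in\cA_a$ on the domain of $\cE'$, commuting with conjugation, such that
\begin{gather*}
\norm U_\infty\le2N^p\rho,\qquad\norm{Q-1}_a\le N^p\rho,\\
Q^\top\bigl(L+U+\cE(U)\bigr)Q=L+V'+\cE'(V').
\end{gather*}
\end{lemma}

\begin{proof}
Let $\norm{V'}_\infty<8(N')^p\rho'=2^{p+3}N^{-p-1}\rho$, and let $F$ be symmetric with $\norm F_a<\rho^2$. With the maps of Lemma~\ref{lem-osc}, put $U:=V(F)+V'$, $Q:=1+S(F)$ and
\[
\Psi(F,V'):=Q^\top\bigl(L+U+\cE(U)\bigr)Q-L-V'+F^\flat .
\]
The stated bounds on $U$ and $Q$ hold, so $\Psi$ is well defined, symmetric and holomorphic. It is the sum of the operator in \eqref{eosc2}, of $Q^\top V'Q-V'$, and of $Q^\top\cE(U)Q$. Since $N^p\rho\le1/N$,
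\[
\norm{\Psi(F,V')}_a\le\frac{2\rho^2}N+\frac{3\cdot2^{p+3}\rho^2}{N}+\Bigl(1+\frac1N\Bigr)^2\frac{\rho^2}{16}\le\frac{\rho^2}4 .
\]
By Cauchy's estimate, $\Psi(\cdot,V')$ is a contraction of the ball $\norm F_a\le\rho^2/4$ with constant $\frac13$. Its fixed point $F(V')$ is the uniform limit of the iterates starting from $0$. So it is holomorphic in $V'$ and commutes with conjugation.

The equation $F=\Psi(F,V')$ is the required identity, with $\cE'(V'):=F-F^\flat$. By Lemma~\ref{lem-trunc},
\[
\norm{\cE'(V')}_{a'}\le CN^2e^{-\sqrt N}\rho^2\le(\rho')^2/16
\]
when $N_0$ is large. Also $\rho'\le(N')^{-p-1}$. Hence $(\cE',a',N',\rho')$ is admissible.
\end{proof}

\begin{theorem}\label{thm-cancel}
There are absolute constants $\rho_*,C_*>0$ with the following property. Let $0<\rho\le\rho_*$. Let $\cE$ be a holomorphic map from $\{V\in\cV:\norm V_\infty<C_*\rho\}$ to the symmetric operators in $\cA_{1/2}$, which commutes with conjugation and satisfies $\norm{\cE(V)}_{1/2}\le\rho^2/16$. Then there are a real $V\in\cV$ and an operator $Q\in\cA_{1/4}$ such that
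\begin{equation}\label{ecancel}
Q^\top\bigl(L+V+\cE(V)\bigr)Q=L,\qquad\norm V_\infty<C_*\rho,\qquad\norm{Q-1}_{1/4}\le C_*\rho .\end{equation}
\end{theorem}

\begin{proof}
Take $N_0$ so large that $\sum_{j\ge0}(2^jN_0)^{-1/2}\le\frac14$, and put $\rho_*:=N_0^{-p-1}$, $C_*:=8N_0^p$. Starting from $(\cE,\frac12,N_0,\rho)$, Lemma~\ref{lem-step} produces admissible $(\cE_j,a_j,N_j,\rho_j)$ and maps $U_j,Q_j$ for all $j\ge0$. Let $r_j:=2N_j^p\rho_j$, so that $r_{j+1}\le r_j/2$.

The map $U_j$ sends the ball of radius $4r_{j+1}$ into the closed ball of radius $r_j$. By Cauchy's estimate, its Lipschitz constant on the closed ball of radius $r_{j+1}$ is at most $r_j/(3r_{j+1})$. Therefore the real functions $V^{j,n}:=U_j\circ\cdots\circ U_{n-1}(0)$ satisfy
\[
\norm{V^{j,n+1}-V^{j,n}}_\infty\le3^{j-n}r_j .
\]
Their limits $V^j$ are real, and $\norm{V^j}_\infty\le r_j$, $V^j=U_j(V^{j+1})$.

Put $V:=V^0$ and $Q^{(n)}:=Q_0(V^1)\cdots Q_{n-1}(V^n)$. By induction,
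\[
(Q^{(n)})^\top\bigl(L+V+\cE(V)\bigr)Q^{(n)}=L+V^n+\cE_n(V^n).
\]
The right-hand side tends to $L$ in $\cA_{1/4}$. Since $\sum_j\norm{Q_j(V^{j+1})-1}_{1/4}\le r_0\le1$, the products $Q^{(n)}$ converge in $\cA_{1/4}$ to an operator $Q$ with $\norm{Q-1}_{1/4}\le2r_0$. This proves \eqref{ecancel}.
\end{proof}

\section{Stability estimates}\label{sec-5}
We first choose the parameters. Let $P$ be multiplication by the indicator function of $\cO$, and identify $L^2(\cO)$ with its range. Let $\Pi_hV$ be the piecewise constant function on $\cO$ whose values are the means of $V$ on the scaled triangles. Define
\[
\cE(V):=P\bigl((T-T_h)+(\bar T-\bar T_h)\bigr)P+P(\Pi_hV-V).
\]
This map is affine and commutes with conjugation. Its values are symmetric because $b$ is symmetric. By Lemma~\ref{lem-Th} and Bernstein's inequality,
\[
\norm{\cE(V)}_{1/2}\le C_1\bigl(\ep^2+\ep\norm V_\infty\bigr).
\]
Take $\rho:=C_2\ep$, where $C_2$ satisfies $C_1(1+C_*C_2)\le C_2^2/16$. If $kh$ is small, Theorem~\ref{thm-cancel} applies and gives $V$ and $Q$. {\em We put $W:=\Pi_hV$ and define $\tau_K$ by \eqref{etau}.} These numbers are real, depend only on $k$ and $\cT_h$, and satisfy $|\tau_K|\lesssim\ep$.

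The identity \eqref{ecancel} holds in the whole plane. In $\cO$ it leaves a remainder that is concentrated near the boundary. For an operator $B$ on $L^2(\cO)$, put
\[
\normb B:=\norm{e^{d/8}Be^{d/8}}.
\]

\begin{lemma}\label{lem-B}
Let $Q_\cO:=PQP$. Then
\[
Q_\cO^\top L_hQ_\cO=L_\cO+B,\qquad\normb B\lesssim\ep .
\]
\end{lemma}

\begin{proof}
Put $\tilde L:=L+V+\cE(V)$. From the definitions,
\[
L_\cO=PLP+B_0,\qquad L_h=P\tilde LP+B_0+B_1,
\]
where
\[
B_0:=2(PT_0P-T),\qquad B_1:=(T-T_h)-(\bar T-\bar T_h).
\]

To bound $B_0$, take a smooth $\chi$ with bounded derivatives that equals $1$ where $d\le1$ and $0$ where $d\ge3$. For $f\in L^2(\cO)$ let $z_0:=T_0f$. The function $(1-\chi)z_0$ vanishes near $\Si$, and hence
\[
Tf-z_0=T\bigl((1-\Delta)(\chi z_0)\bigr)-\chi z_0\qquad\mbox{in }\cO .
\]
The functions $\chi z_0$ and $(1-\Delta)(\chi z_0)=\chi f-[\Delta,\chi]z_0$ are supported where $d\le3$. By \eqref{eT} for $T_0$, their norms are $O(\norm{e^{-d/8}f})$. Applying \eqref{eT} with $\vp=d/8$ gives $\normb{B_0}\lesssim1$.

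The operators $\bar T$ and $\bar T_h$ belong to the form $b$ with $\i$ replaced by $-\i$. Therefore
\[
\int_\cO\psi\,(T-\bar T)f=-2\i\int_{\Si_R}Tf\;\bar T\psi,
\]
and the same identity holds for $T_h$. Subtract the two identities and use \eqref{eb}, \eqref{eT} and \eqref{eTh} with $\vp=-d/8$. This gives $\normb{B_1}\lesssim\ep$.

Let $P':=1-P$. By \eqref{ecancel}, $PLP=PQ^\top\tilde LQP$. Hence
\begin{align*}
B={}&-PQ^\top P'\tilde LQP-PQ^\top P\tilde LP'QP\\
&+\bigl(Q_\cO^\top B_0Q_\cO-B_0\bigr)+Q_\cO^\top B_1Q_\cO .
\end{align*}
By Lemma~\ref{lem-trunc}(i), after conjugation by $e^{\pm d/8}$ the operator $\tilde L$ is $O(1)$, while $Q-1$ and $Q^\top-1$ are $O(\ep)$. So the last two terms are $O(\ep)$ in the norm $\normb\cdot$. For the first two, note that $d=0$ outside $\cO$, so $P'=e^{-d/8}P'e^{-d/8}$. Also $P'QP=P'(Q-1)P$ and $PQ^\top P'=P(Q^\top-1)P'$. Thus these terms are $O(\ep)$ as well.
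\end{proof}

\begin{lemma}\label{lem-inv}
If $kh$ is sufficiently small, then $L_h$ is invertible, and
\begin{equation}\label{einv}
\norm{wL_h^{-1}w}\lesssim1,\qquad\norm{w(L_h^{-1}-L_\cO^{-1})w}\lesssim\ep .
\end{equation}
Moreover, $z:=T(f,g)$ and $z_h:=T_h(f,g)$ satisfy
\begin{equation}\label{ez}
\norm{z/w}+\ep^{-1}\norm{(z-z_h)/w}\lesssim k^{1/2}\norm f+\norm g_{\Si_R}.
\end{equation}
\end{lemma}

\begin{proof}
We have $L_\cO^{-1}\psi=\psi+2y$, where $y$ solves \eqref{escaled} with data $(\psi,0)$. So Theorem~\ref{thm-pde} gives $\norm{wL_\cO^{-1}w}\lesssim1$. Since $w\ge e^{-d/8}$, Lemma~\ref{lem-B} gives $\norm{w^{-1}Bw^{-1}}\lesssim\ep$. By a Neumann series, $L_\cO+B$ is invertible and
\[
\norm{w\bigl((L_\cO+B)^{-1}-L_\cO^{-1}\bigr)w}\lesssim\ep .
\]
By Lemma~\ref{lem-trunc}(i), $Q_\cO-1$ and its transpose are $O(\ep)$, also after conjugation by $w^{\pm1}$. Hence $L_h$ has the inverse $Q_\cO(L_\cO+B)^{-1}Q_\cO^\top$, and \eqref{einv} follows.

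Estimate \eqref{eT} with $e^\vp=1/w$ gives $\norm{z/w}\lesssim\norm{f/w}+\norm g_{\Si_R}$. For $\psi\in L^2(\cO)$,
\[
\int_\cO(z-z_h)\psi=\int_\cO f\,(T-T_h)\psi+\int_{\Si_R}g\,(T-T_h)\psi .
\]
By \eqref{eb} and \eqref{eTh} with $e^\vp=w$, the right-hand side is at most $C\ep(\norm{f/w}+\norm g_{\Si_R})\norm{w\psi}$ in modulus. Since $1/w\le k^{1/2}$, this proves \eqref{ez}.
\end{proof}

The remaining theorems are stated in the original variables.

\begin{theorem}\label{thm-sta}
Suppose \eqref{estar} holds. There is a constant $c_0>0$, depending only on $\Om$, $\sigma$ and the minimal angle, with the following property. For every $k\ge1$ and every triangulation $\cT_h$ with $kh\le c_0$, the real parameters $\tau_K$ constructed above satisfy $|\tau_K|\lesssim(kh)^\sigma$. For all $f\in L^2(\Om)$ and $g\in L^2(\Ga_R)$, the method \eqref{efem} has a unique solution, and
\[
\norm{u_h}_{1,k}\lesssim M(f,g).
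\]
\end{theorem}

\begin{proof}
Existence and uniqueness follow from \eqref{eop2} and Lemma~\ref{lem-inv}. In scaled variables the right-hand side of \eqref{ez} is $k^{-1/2}M$, where $M=M(f,g)$. Since $w\ge k^{-1/2}$,
\[
\norm\phi\le k^{1/2}\norm{wL_h^{-1}z_h}\lesssim k^{1/2}\norm{z_h/w}\lesssim M .
\]
Finally, $u_h=T_h(2\phi+f,g)$ and the coercivity of $b$ give $\norm{u_h}_{H^1(\cO)}\lesssim M$.
\end{proof}

\section{Error analysis}\label{sec-6}
\subsection{Error estimates for scheme \eqref{efem}}
We can now prove the main result.

\begin{theorem}\label{thm-main}
Under the assumptions of Theorem~\ref{thm-sta}, the solutions of \eqref{e1.1}--\eqref{e1.3} and of \eqref{efem} satisfy
\begin{equation}\label{emain}
\norm{u-u_h}_{1,k}\lesssim\inf_{v_h\in V^h}\norm{u-v_h}_{1,k}+(kh)^\sigma M(f,g).
\end{equation}
If $g=0$, then $\norm{u-u_h}_{1,k}\lesssim(kh)^\sigma\norm f_{L^2(\Om)}$. If $\Om$ is convex and $u\in H^2(\Om)$, then
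\begin{equation}\label{econvex}
\norm{u-u_h}_{1,k}\lesssim h|u|_{H^2(\Om)}+kh\,M(f,g).
\end{equation}
\end{theorem}

\begin{proof}
We use scaled variables. By \eqref{eop1} and \eqref{eop2},
\[
u-\phi=(L_\cO^{-1}-L_h^{-1})z+L_h^{-1}(z-z_h).
\]
Lemma~\ref{lem-inv} gives $\norm{u-\phi}\le k^{1/2}\norm{w(u-\phi)}\lesssim\ep M$.

Since $u=T(2u+f,g)$, the function $\tilde u_h:=T_h(2u+f,g)$ is the elliptic projection of $u$ with respect to $b$. By C\'ea's lemma,
\[
\norm{u-\tilde u_h}_{H^1(\cO)}\lesssim\inf_{v_h\in V^h}\norm{u-v_h}_{H^1(\cO)}.
\]
Also $\tilde u_h-u_h=2T_h(u-\phi)$, so $\norm{\tilde u_h-u_h}_{H^1(\cO)}\lesssim\ep M$. This proves \eqref{emain}.

If $g=0$, then Lemma~\ref{lem-Th} and Theorem~\ref{thm-pde} give $\norm{u-\tilde u_h}_{H^1(\cO)}\lesssim\ep\norm{2u+f}\lesssim\ep M$. Estimate \eqref{econvex} follows from \eqref{emain} by nodal interpolation.
\end{proof}

\begin{remark}
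For a plane wave on a convex polygon, $M(f,g)\lesssim k$, $|u|_{H^2(\Om)}\lesssim k^2$ and $\norm u_{1,k}\gtrsim k$. So the relative error is $O(kh)$ for all $k$, and one set of parameters serves for all directions. In the notation of \eqref{e1.4}, $C_2=0$.
\end{remark}

\subsection{Discrete plane waves}
When there is no boundary the cancellation is exact, and the phase does not drift over any distance.

\begin{theorem}\label{thm-plane}
Let $\cT_h$ be a locally finite conforming triangulation of $\bR^2$ satisfying the minimal angle condition, with $kh$ sufficiently small. Then there are real numbers $\tau_K=O(kh)$ with the following property. For every unit vector $\xi$ there is a continuous piecewise linear function $u_h$ such that
\[
(\na u_h,\na v_h)-k^2\sum_{K\in\cT_h}(1+\tau_K)(u_h,v_h)_K=0
\]
for all compactly supported continuous piecewise linear $v_h$, and such that, on every disc $B$ of radius $1/k$,
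\[
\norm{\na(u_h-e^{\i k\xi\cdot x})}_{L^2(B)}+k\norm{u_h-e^{\i k\xi\cdot x}}_{L^2(B)}\lesssim kh\,\norm{\na e^{\i k\xi\cdot x}}_{L^2(B)}.
\]
\end{theorem}

\begin{proof}
Lemma~\ref{lem-Th} holds with $\cO=\bR^2$, $T=T_0$ and $\sigma=1$. Its proof applies to bounded $\vp$, and the general case follows by truncating $\vp$. Choose $V$, $Q$ and $W$ as in Section~\ref{sec-5}. Now $T$ and $T_h$ are real, so \eqref{ecancel} reads $Q^\top L_hQ=L$.

Let $\vp:=-|x-x_0|/8$, where $x_0$ is the center of the scaled disc. By Lemma~\ref{lem-trunc}(i), these operators extend to the space with norm $\norm{e^\vp\cdot}$, and $Q^\top$ is invertible there. As a set, this space does not depend on $x_0$. It contains $u:=e^{\i\xi\cdot x}$, and $Lu=0$. Hence $L_hQu=0$, so $u_h:=2T_hQu=(1+W)Qu$ solves the homogeneous scheme. Finally,
\[
u_h-u=2T_h(Q-1)u+2(T_h-T)u,
\]
and \eqref{eT}, \eqref{eTh} and \eqref{ecancel} give $\norm{u_h-u}_{1,\vp}\lesssim kh$, uniformly in $x_0$.
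\end{proof}

\begin{remark}
(a) The parameters are the limit of an explicit iteration, but the construction is designed to prove that they exist. Its constants are far from practical. We make no claim about the cost of computing the $\tau_K$, and we report no numerical experiments.

(b) The results are two-dimensional. In three dimensions, the conditions $\ell_+=\ell_-=0$ in the proof of Lemma~\ref{lem-div} define a circle for each $\eta$ instead of two opposite points, so a single number $v(\eta)$ no longer suffices. We do not know how far tuning can reduce the pollution on general tetrahedral meshes.
\end{remark}

\end{document}
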